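\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}

\title{Distinguishing covers by simple curves: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Aougab, Lahn, Loving, and Miller about a closed orientable surface $S$ of genus at least $2$. The first says that $S$ has two finite covers which are length isospectral but generically not simple length isospectral. One pair of covers of degree $7$ and one trace computation handle every genus, and every bound on the number of self-intersections. The second says that a finite cover of $S$ is determined by the set of curves having a simple elevation to it. We deduce this from a classical inequality for Dehn twists, with no use of curve complexes, laminations, or Teichm\"uller theory.
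\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Otal \cite{Ota90}, a negatively curved metric on a closed surface can be recovered from the lengths of its closed geodesics, provided one knows which length belongs to which homotopy class. Without this marking, rigidity fails even for hyperbolic metrics, as the examples of Vign\'eras \cite{Vig80} and Sunada \cite{Sun85} show. Less is understood when only the lengths of \emph{simple} closed geodesics are recorded. These lengths determine a generic hyperbolic surface (see Baik--Choi--Kim \cite{BCK} and Battista--Le Quellec--Souto \cite{BLS26}), but Sunada's examples are covers of a common base and are far from generic. This led Maungchang \cite{Mau13}, Aougab--Lahn--Loving--Xiao \cite{ALLX20}, and Aougab--Lahn--Loving--Miller \cite{ALLM22} to study how well simple curves tell covers apart.

Throughout, $S$ is a closed orientable surface of negative Euler characteristic, and $p\colon X\to S$ and $q\colon Y\to S$ are connected covers of finite degree. A hyperbolic metric on $S$ is always pulled back to its covers. A statement holds \emph{generically} if it holds on a subset of the Teichm\"uller space $\Teich(S)$ of full measure; such a subset is automatically dense.

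\subsection{Main results}

Our purpose is to give simpler proofs of the main results of \cite{ALLM22}. The first statement below contains Theorem~1 and Corollary~2 of that paper.

\begin{mainthm}\label{thm:examples}
There are covers $X$ and $Y$ of $S$, of degree $7$, which are length isospectral for every hyperbolic metric on $S$ and generically not simple length isospectral. In fact, for a generic metric and every $k\geq 0$, some length is attained on $Y$ by a closed geodesic with at most $k$ self-intersections, and is attained on $X$ by no such geodesic.
\end{mainthm}

The second is Theorem~3 of \cite{ALLM22}, together with a one-sided refinement. It was conjectured, and proved for regular covers, in \cite{ALLX20}. An \emph{elevation} of a curve $\gamma$ along $p$ is a curve on $X$ which projects to a nonzero iterate of $\gamma$.

\begin{mainthm}\label{thm:elevations}
The cover $q$ factors through $p$ if and only if every curve on $S$ with a simple elevation along $p$ also has one along $q$. Consequently, $p$ and $q$ are isomorphic if and only if the same curves have simple elevations along both.
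\end{mainthm}

\subsection{Relation to earlier proofs}

We know of two earlier proofs of the isomorphism criterion in Theorem~\ref{thm:elevations}. The one in \cite{ALLM22} carries the hypothesis from curve complexes to ending laminations, then to measured laminations, and finally to Teichm\"uller spaces. It relies on theorems of Rafi--Schleimer, Klarreich, Masur, Lindenstrauss--Mirzakhani, and Greenberg, among others. The one in \cite{ALLM23} uses Rivin's count of simple geodesics, the bounded geodesic image theorem, and work of Tang on circumcenters in the curve complex. It also gives an effective bound, which we do not pursue.

Like \cite{ALLM23}, we pass to a common regular cover and twist about the preimage of a curve which descends to no intermediate quotient. The simplification comes from two observations. The boundary of any one-holed torus is such a curve. Moreover, the effect of twisting can be read off directly from intersection numbers, so that the only outside input is an inequality of Ivanov \cite{Iva92}.

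In genus at least $3$, the examples of \cite{ALLM22} rest on Leininger's theorem on curves of equal length \cite{Lei03} and on an extension of Horowitz's work on traces \cite{Hor72}. In genus $2$ they are due to Maungchang \cite{Mau13}, whose argument includes a computer check of $4320$ words. We keep Maungchang's strategy: find a curve which lifts differently to the two covers, and identify all curves with the same length function. We place this curve inside a single handle, where the identification is a short calculation that does not depend on the genus. The calculation borrows the pinching of curves from \cite{Lei03} and the use of leading terms of trace polynomials from \cite{Hor72}. Our covers come from the classical pair of actions of $\SL_3(\F_2)$ on seven points \cite[Chapter~11]{Bus10}, which \cite{ALLM22} also uses with a different homomorphism.

\subsection{A remark on surfaces with boundary}

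Theorem~\ref{thm:elevations} also holds for compact orientable surfaces with boundary and negative Euler characteristic. Remark~\ref{rem:boundary} lists the small changes needed in the proof.

\subsection{Organization of paper}

Section~\ref{sec:prelim} collects the standard facts we use. Theorem~\ref{thm:elevations} is proved in Section~\ref{sec:covers} and Theorem~\ref{thm:examples} in Section~\ref{sec:spectra}. These two sections can be read independently.

\section{Preliminaries}\label{sec:prelim}

\subsection{Curves and intersection numbers}

A \emph{curve} is an unoriented, nontrivial free homotopy class of loops. When a hyperbolic metric is given, we identify a curve with its geodesic representative. Geodesics realize the geometric intersection number $i(\cdot,\cdot)$, and a primitive geodesic realizes its self-intersection number. Two simple curves $c$ and $d$ \emph{cross} if $i(c,d)>0$. Otherwise their geodesics are equal or disjoint. A \emph{multicurve} is a finite set of distinct, pairwise disjoint simple curves.

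\subsection{Dehn twists}

Write $T_e$ for the right Dehn twist about a simple curve $e$. For a multicurve $M$, write $T_M$ for the product of the commuting twists about its components. An orientation-preserving homeomorphism $g$ satisfies $gT_Mg^{-1}=T_{gM}$.

\begin{lemma}[{Ivanov \cite[Lemma~4.2]{Iva92}}]\label{lem:ivanov}
Let $\{e_1,\dots,e_m\}$ be a multicurve on a compact orientable surface, and let $T=T_{e_1}^{n_1}\cdots T_{e_m}^{n_m}$ with $n_j\in\Z$. For all simple curves $c$ and $d$,
\[
\sum_j (|n_j|-2)\,i(c,e_j)\,i(e_j,d)-i(c,d)\;\leq\; i(Tc,d)\;\leq\;\sum_j |n_j|\,i(c,e_j)\,i(e_j,d)+i(c,d).
\]
\end{lemma}

In particular, if $U=T_{e_1}^{\pm1}\cdots T_{e_m}^{\pm1}$ with any choice of signs, then as $n\to\infty$,
\begin{equation}\label{eq:twist}
\begin{cases}
i(U^nc,d)\geq n-O(1) & \text{if some $e_j$ crosses both $c$ and $d$,}\\
i(U^nc,d)=i(c,d) & \text{otherwise.}
\end{cases}
\end{equation}
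The second line holds because the twists commute and each of them fixes $c$ or $d$.

\subsection{Length and the Teichm\"uller space}\label{sub:length}

We use the following facts, for which see \cite{Bus10} and \cite{Gol09}.
\begin{enumerate}
\item[(i)] The length $\ell_\mu(\gamma)$ of a curve is a real-analytic function of $\mu\in\Teich(S)$. Hence two length functions agree either everywhere or only on a null set.
\item[(ii)] The lengths of the curves in a pants decomposition can be prescribed arbitrarily. By the collar lemma, a curve which crosses one of them becomes arbitrarily long as that one becomes short.
\item[(iii)] Let $P$ be a hyperbolic pair of pants whose geodesic boundary is represented by $x$, $y$, and $xy^{-1}$, where $\pi_1(P)=\langle x,y\rangle$. Its holonomy has a lift to $\SL_2(\R)$ with $\tr x>2$, $\tr y>2$, and $\tr xy^{-1}<-2$. The trace of every word $w$ in $x$ and $y$ is a universal polynomial in these three traces, and $|\tr w|=2\cosh(\ell(w)/2)$.
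\end{enumerate}

\subsection{Sunada's construction}\label{sub:sunada}

Two hyperbolic surfaces are \emph{length isospectral} if their closed geodesics have the same multiset of lengths, and \emph{simple length isospectral} if their simple closed geodesics do. Sunada's criterion \cite{Sun85} says that $X$ and $Y$ are length isospectral for every metric on $S$ as soon as each element of $\pi_1(S)$ fixes equally many points in the fibers of $p$ and of $q$. Indeed, counting fixed points of powers shows that each element has the same cycle type on both fibers. The primitive geodesics above a primitive geodesic $\gamma$ correspond to the cycles of $\gamma$, and an $m$-cycle gives a geodesic of length $m\,\ell_\mu(\gamma)$.

\section{Covers and simple elevations}\label{sec:covers}

Fix a hyperbolic metric on $S$ and a finite regular cover $Z\to S$ which factors through both $p$ and $q$. Its deck group $G$ acts freely on $Z$ by orientation-preserving isometries, and $X=Z/A$ and $Y=Z/B$ for subgroups $A,B\leq G$.

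Call a simple curve $c$ on $Z$ \emph{$A$-simple} if $i(c,hc)=0$ for all $h\in A$. This says exactly that the image of the geodesic $c$ in $Z/A$ is a simple closed geodesic. If $M$ is the preimage in $Z$ of a simple closed geodesic on $X$, then the components of $M$ are $A$-simple. Furthermore, $T_M$ commutes with $A$, so it takes $A$-simple curves to $A$-simple curves.

Our plan is to build an $A$-simple curve which crosses all of its translates by elements outside $A$. Such a curve determines the subgroup $A$, and the theorem follows quickly.

\subsection{Two lemmas}

The first lemma provides the multicurve about which we twist, and the second provides the curve to be twisted.

\begin{lemma}\label{lem:stabilizer}
Let $a$ be a simple closed geodesic on $X$ which bounds a one-holed torus $R$, and let $M$ be the preimage of $a$ in $Z$. Then the stabilizer of $M$ in $G$ is $A$.
\end{lemma}

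\begin{proof}
Let $H\geq A$ be the stabilizer, and consider the covering $r\colon X\to Z/H$. Since $M$ is $H$-invariant, $r(a)$ is a simple closed geodesic whose entire preimage is $a$. Hence $R$ covers one of the pieces obtained by cutting $Z/H$ along $r(a)$. The degree of this covering divides $\chi(R)=-1$, so $a=\partial R$ maps to $r(a)$ with degree one. As $a=r^{-1}(r(a))$, the covering $r$ has degree one, and $H=A$.
\end{proof}

\begin{lemma}\label{lem:crossing}
For every finite set $\Sigma$ of simple curves on $Z$, some $A$-simple curve crosses every member of $\Sigma$.
\end{lemma}

\begin{proof}
Choose finitely many simple closed geodesics which cut $X$ into discs, and let $\Phi$ be the set of components of their individual preimages in $Z$. The curves of $\Phi$ cut $Z$ into discs. Thus their union is connected, and every simple curve on $Z$ crosses one of them. Enlarge $\Sigma$ so that it contains $\Phi$, and choose an $A$-simple curve $c$ which crosses as many members of $\Sigma$ as possible.

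We claim that if $c$ crosses $e\in\Phi$ and $e$ crosses $d\in\Sigma$, then $c$ crosses $d$. Let $N$ be the multicurve $A\cdot e$. By \eqref{eq:twist}, for large $n$ the $A$-simple curve $T_N^nc$ crosses $d$, and it also crosses every member of $\Sigma$ that $c$ crosses. The claim follows from the maximality of $c$.

Now $c$ crosses some member of $\Phi$. By the claim and connectedness, it crosses all of them. By the claim once more, it crosses every member of $\Sigma$.
\end{proof}

\subsection{A curve which determines the subgroup}

\begin{proposition}\label{prop:curve}
There is a simple curve $c$ on $Z$ such that $\{g\in G: i(c,gc)=0\}=A$.
\end{proposition}

\begin{proof}
Take $M$ as in Lemma~\ref{lem:stabilizer}. By Lemma~\ref{lem:crossing}, there is an $A$-simple curve $c_0$ which crosses every component of every $G$-translate of $M$. The curves $c_n=T_M^nc_0$ are all $A$-simple. Since $G$ is finite, it suffices to show that $i(c_n,gc_n)\to\infty$ for each $g\notin A$.

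Put $N=gM$ and $d=gc_0$, so that $gc_n=T_N^nd$. Both $c_0$ and $d$ cross every component of $M$ and of $N$, and $N\neq M$ by Lemma~\ref{lem:stabilizer}.

Suppose first that no component of $M$ crosses a component of $N$. Then $T_M$ and $T_N$ commute, and $U=T_N^{-1}T_M$ is a product of twists with exponents $\pm1$ about the curves lying in exactly one of $M$ and $N$. There is at least one such curve, so \eqref{eq:twist} gives
\[
i(c_n,gc_n)=i(U^nc_0,d)\longrightarrow\infty .
\]

Suppose instead that a component of $M$ crosses a component $f$ of $N$. Then $i(f,c_n)\geq n-O(1)$ by \eqref{eq:twist}, while $i(d,c_n)=O(n)$ by the upper bound in Lemma~\ref{lem:ivanov}. For $n\geq 2$, the lower bound in that lemma now gives
\[
i(gc_n,c_n)=i(T_N^nd,c_n)\geq (n-2)\,i(d,f)\,i(f,c_n)-i(d,c_n)\geq n^2-O(n). \qedhere
\]
\end{proof}

\subsection{The proof of Theorem~\ref{thm:elevations}}

\begin{proof}[Proof of Theorem~\ref{thm:elevations}]
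Suppose that $q=p\circ r$ for a covering $r\colon Y\to X$. If $\alpha$ is a simple elevation of $\gamma$ along $p$, then any component of $r^{-1}(\alpha)$ is a simple elevation of $\gamma$ along $q$.

Conversely, suppose that every curve with a simple elevation along $p$ has one along $q$. Take $c$ from Proposition~\ref{prop:curve}, and let $\gamma$ be the primitive closed geodesic on $S$ which $c$ covers. The image of $c$ in $X$ is a simple elevation of $\gamma$, so $\gamma$ has a simple elevation to $Y$. Since $Z\to S$ is regular, that elevation is the image of $gc$ for some $g\in G$. Its simplicity means that
\[
0=i(gc,bgc)=i(c,g^{-1}bgc)\qquad\text{for all } b\in B.
\]
Therefore $g^{-1}Bg\leq A$, and $g^{-1}\colon Z\to Z$ descends to a covering $r\colon Z/B\to Z/A$ with $q=p\circ r$.

Finally, if each of $p$ and $q$ factors through the other, then they have the same degree, so $r$ is an isomorphism.
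\end{proof}

\begin{remark}\label{rem:boundary}
Suppose that $S$ is compact with geodesic boundary. If $\chi(X)=-1$, then $p$ has degree one and $q$ factors through it. Otherwise, run the same proof using only non-peripheral curves. In Lemma~\ref{lem:stabilizer}, let $a$ be a separating curve which cuts off a one-holed torus or a pair of pants $R$. In either case $\chi(R)=-1$, which is all that was used. In Lemma~\ref{lem:crossing}, choose curves which cut $X$ into discs and peripheral annuli.
\end{remark}

\section{Simple length spectra of covers}\label{sec:spectra}

Let $g\geq2$ now denote the genus of $S$, and take standard generators $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$ of $\pi_1(S)$, with relation $\prod_i[\alpha_i,\beta_i]=1$, where $[\alpha,\beta]=\alpha\beta\alpha^{-1}\beta^{-1}$. The curve $[\alpha_1,\beta_1]$ bounds a one-holed torus. Removing $\alpha_1$ from the interior of this torus leaves an open pair of pants $P$. Up to conjugacy, $\pi_1(P)$ is freely generated by
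\[
x=\alpha_1\qquad\text{and}\qquad y=\beta_1\alpha_1\beta_1^{-1},
\]
and the boundary curves of $P$ are $x$, $y$, and $xy^{-1}=[\alpha_1,\beta_1]$. Thus $xy$ is a figure eight. We will distinguish our covers using the curves $x^ny$, whose behavior in covers was also studied by Gaster \cite{Gas16}. For the statement about simple curves alone, the reader may take $k=0$ and $n=1$ throughout.

\subsection{The curves and their length twins}

The self-intersection number in part (i) below is well known. We include a proof, which is a homological form of Turaev's cobracket \cite{Tur91}.

\begin{lemma}\label{lem:selfint}
Let $k\geq0$ and $n=2k+1$.
\begin{enumerate}
\item[(i)] The curves $x^ny$ and $xy^n$ have self-intersection number $n$ in $P$.
\item[(ii)] In the double cover of $P$ to which neither $x$ nor $y$ lifts, $x^ny$ lifts to a closed curve with at most $k$ self-intersections.
\end{enumerate}
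\end{lemma}

\begin{proof}
Draw $x^ny$ as a figure eight whose lobe around $x$ makes $n$ turns. This loop has $n$ double points, and the $j$th splits it into loops homotopic to $x^j$ and $x^{n-j}y$.

For an unordered pair of nonzero classes in $H_1(P;\Z)$, count the double points which split a generic loop into loops in these two classes. The parity of this count is unchanged by the three Reidemeister moves, so it is a homotopy invariant. Our $n$ double points give $n$ different pairs, so every generic representative has at least $n$ double points. The same argument applies to $xy^n$, which proves (i).

In (ii), the lift is closed because $n+1$ is even. It has a double point above the $j$th double point exactly when $x^j$ lifts to a closed loop, that is, when $j$ is even. There are $k$ such values of $j$.
\end{proof}

\begin{lemma}\label{lem:twins}
Let $n\geq1$, and let $\delta$ be a curve on $S$, not necessarily primitive, with $\ell_\mu(\delta)=\ell_\mu(x^ny)$ for all $\mu\in\Teich(S)$. Then $\delta$ is $x^ny$ or $xy^n$.
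\end{lemma}

\begin{proof}
Let $2t$ and $2u$ be the lengths of $\alpha_1$ and $[\alpha_1,\beta_1]$, and define $s>1$ by
\[
(s+s^{-1})\sinh^2t=2\cosh^2t+2\cosh u .
\]
Consider the matrices $x$ and $y$ whose powers are
\[
x^i=\begin{pmatrix}\cosh it&\sinh it\\ \sinh it&\cosh it\end{pmatrix},\qquad
y^j=\begin{pmatrix}\cosh jt&s\sinh jt\\ s^{-1}\sinh jt&\cosh jt\end{pmatrix}\qquad (i,j\in\Z).
\]
They satisfy
\begin{equation}\label{eq:trace}
\tr x^iy^j=2\cosh it\,\cosh jt+(s+s^{-1})\sinh it\,\sinh jt .
\end{equation}
In particular $\tr x=\tr y=2\cosh t$ and $\tr xy^{-1}=-2\cosh u$. By Section~\ref{sub:length}(iii), these matrices therefore compute the lengths of all curves in $P$.

We first show that $\delta$ lies in $P$. By \eqref{eq:trace},
\[
\tr x^ny=2\cosh nt\,\cosh t+2(\cosh^2t+\cosh u)\,\frac{\sinh nt}{\sinh t},
\]
which is strictly increasing in $t$ and stays bounded as $t,u\to0$. Extend $\alpha_1$ and $[\alpha_1,\beta_1]$ to a pants decomposition of $S$, and shrink all of its curves. The length of $\delta$ stays bounded, so $\delta$ crosses none of them. Thus $\delta$ is homotopic into one pair of pants, and its length depends only on the boundary lengths of that pair of pants. This length depends on $t$, and $P$ is the only pair of pants adjacent to $\alpha_1$. So $\delta$ is represented by a word in $x$ and $y$.

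Now fix $t$ and let $u\to\infty$, so that $s\to\infty$. Then $|\tr\delta|=\tr x^ny$ grows linearly in $s$. Hence $\delta$ is not a power of $x$ or $y$, and it is represented by a word $x^{i_1}y^{j_1}\cdots x^{i_r}y^{j_r}$ with $r\geq1$ and nonzero exponents. Only the upper right entry of $y^j$ is unbounded in $s$, so
\[
\tr\delta=s^r\prod_{m=1}^r\sinh i_mt\,\sinh j_mt+O(s^{r-1}).
\]
This forces $r=1$, say $\delta=x^iy^j$. By \eqref{eq:trace}, $\tr\delta$ and $\tr x^ny$ are affine functions of $s+s^{-1}$ with positive constant terms. They agree up to sign for all large $s$, so they are equal:
\[
\cosh it\,\cosh jt=\cosh nt\,\cosh t,\qquad \sinh it\,\sinh jt=\sinh nt\,\sinh t .
\]
Adding and subtracting these equations gives $|i+j|=n+1$ and $|i-j|=n-1$. Thus $(i,j)$ is $\pm(n,1)$ or $\pm(1,n)$. Since $x^{-i}y^{-j}$ is conjugate to the inverse of $x^iy^j$, the lemma follows.
\end{proof}

\subsection{The covers}

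Let $E_{ij}$ denote the $3\times3$ matrix units over $\F_2$, and let $J=\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$. The matrix $J$ is symmetric and cyclically permutes the three nonzero vectors of $\F_2^2$. Define $\rho\colon\pi_1(S)\to\SL_3(\F_2)$ by
\[
\rho(\alpha_1)=I+E_{12},\quad
\rho(\beta_1)=\begin{pmatrix}1&0\\0&J\end{pmatrix},\quad
\rho(\alpha_2)=I+E_{23},\quad
\rho(\beta_2)=\begin{pmatrix}J&0\\0&1\end{pmatrix},
\]
sending all other generators to $I$. We have
\[
\rho(\beta_1\alpha_1\beta_1^{-1})=I+E_{12}+E_{13}\qquad\text{and}\qquad\rho(\beta_2\alpha_2\beta_2^{-1})=I+E_{23}+E_{13}.
\]
Both $[\alpha_1,\beta_1]$ and $[\alpha_2,\beta_2]$ are therefore sent to the involution $I+E_{13}$, so $\rho$ is well defined.

Let $p\colon X\to S$ and $q\colon Y\to S$ be the covers whose fibers are the seven nonzero row vectors $v\in\F_2^3$, where $w\in\pi_1(S)$ acts by
\[
v\mapsto v\,\rho(w)\quad\text{for $X$},\qquad\qquad v\mapsto v\,(\rho(w)^{-1})^{\mathsf T}\quad\text{for $Y$}.
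\]
In both actions, the orbits of $\beta_1$ are $\{100\}$, $\{010,001,011\}$, and $\{110,101,111\}$, and the orbit $\{100,010,110\}$ of $\beta_2$ meets all three. Hence $X$ and $Y$ are connected.

\subsection{The proof of Theorem~\ref{thm:examples}}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
A matrix and its inverse transpose have fixed spaces of the same dimension. By Section~\ref{sub:sunada}, $X$ and $Y$ are length isospectral for every metric on $S$.

There are only countably many curves on $S$. By Lemma~\ref{lem:twins} and Section~\ref{sub:length}(i), a generic metric $\mu$ therefore has the following property: for every $n\geq1$, the only curves on $S$ of length $\ell_\mu(x^ny)$ are $x^ny$ and $xy^n$. Fix such a metric and an integer $k\geq0$. Put $n=2k+1$ and $L=\ell_\mu(x^ny)$. Recall that
\[
\rho(x)=I+E_{12}\qquad\text{and}\qquad\rho(y)=I+E_{12}+E_{13}
\]
are involutions, so that $\rho(x^ny)=\rho(xy^n)=I+E_{13}$.

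In the fiber of $Y$, each of $x$ and $y$ interchanges the vectors $010$ and $110$. So one component of $q^{-1}(P)$ is the double cover of Lemma~\ref{lem:selfint}(ii), and $Y$ has a closed geodesic of length $L$ with at most $k$ self-intersections.

On the other hand, any closed geodesic of length $L$ on $X$ projects to a curve of length $L$ on $S$. It is therefore a closed lift of $x^ny$ or $xy^n$, based at a vector $v$ fixed by $I+E_{13}$. Such a vector has first coordinate $0$, so it is fixed by both $\rho(x)$ and $\rho(y)$. The geodesic thus lies in a component of $p^{-1}(P)$ which maps homeomorphically to $P$. By Lemma~\ref{lem:selfint}(i), it has $n>k$ self-intersections.

This proves the last assertion of the theorem. The case $k=0$ shows that $X$ and $Y$ are generically not simple length isospectral.
\end{proof}

\end{document}
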